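\documentclass[10pt]{amsart}
\usepackage{amssymb}

\def\IN{{\mathbb N}}
\def\Baire{{\IN^\IN}}
\def\In{\subseteq}
\def\mto{\rightrightarrows}
\def\dom{{\rm dom}}
\def\id{{\rm id}}
\def\cA{{\mathbf A}}
\def\LPO{\mathsf{LPO}}
\def\LLPO{\mathsf{LLPO}}
\def\WKL{\mathsf{WKL}}
\def\D{\mathsf{D}}
\def\G{\mathsf{G}}
\def\leW{\leq^*_{\rm W}}
\def\eqW{\equiv^*_{\rm W}}
\def\lec{\leq^*_{\rm c}}
\def\leo{\leq^*_\omega}
\def\eqo{\equiv^*_\omega}
\def\leL{\leq_{\rm L}}
\newcommand{\SO}[1]{{\boldsymbol\Sigma}^0_{#1}}
\def\PI{{{\boldsymbol\Pi}^1_1}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title[The Well-Ordering of Omniscience Principles]
{Finite Disjunctions, Parallelization\\ and the Well-Ordering of Omniscience Principles}
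\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the parallelizations of multi-valued problems with finitely many
possible answers. For Borel problems we prove that, up to an oracle and finite
advice, the parallelizations of the omniscience principles $\LPO$ and $\LLPO$
and their transfinite analogues are the only possibilities. In particular, the
sequential form of a true arithmetical finite disjunction holds, on a cone,
either in all $\omega$-models, or exactly in the models of $\mathsf{WKL}_0$, or
exactly in the models of $\mathsf{ACA}_0$. Under determinacy we prove that the
parallelization of every finite problem is equivalent, over Turing ideals on a
cone, to that of a problem with two answers. Hence all these parallelizations
are well-ordered. We determine this well-ordering up to
$\Pi^1_1$-comprehension; it contains Weihrauch counterparts of all the Big Five
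systems of reverse mathematics. A well-ordering theorem of this kind was known
for single-valued functions, a class that excludes Weak K\H{o}nig's Lemma. The
proofs combine Lipschitz games with a lemma on tournaments. We also show that
the oracle, the advice and a finiteness assumption on the answers are all
necessary.
\end{abstract}

\maketitle

\section{Introduction}

Brattka and Gherardi \cite{BG11} proposed to classify theorems by the Weihrauch
degrees of the corresponding multi-valued problems. They singled out two
benchmarks, the parallelizations of the omniscience principles $\LLPO$ and
$\LPO$. The first is equivalent to Weak K\H{o}nig's Lemma $\WKL$ and the second
to the limit operation. Many theorems have since been located at these two
degrees or at their jumps \cite{BGP21}.

Nothing in the structure of the degrees suggests such an outcome. The
parallelized degrees contain a copy of the Medvedev lattice \cite{BG11}, and the
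theory of the Weihrauch lattice is as complicated as third-order arithmetic
\cite{LMPSV}. Why, then, do the same benchmarks keep appearing, and why are they
linearly ordered? The corresponding question about the Big Five systems is
familiar from reverse mathematics \cite{Sim09,Mon11}.

We answer this question for all theorems that have the logical form of an
omniscience principle, that is, the form of a finite disjunction
\[(\forall x)\;\big(\psi(x)\to\varphi_0(x)\vee\dots\vee\varphi_{k-1}(x)\big).\]
Such a theorem defines a \emph{finite problem} $f$: given $x$ with $\psi(x)$,
find an $i$ with $\varphi_i(x)$. Its parallelization $\widehat f$ is the
sequential form of the theorem. Separation and comprehension principles, finite
choice principles and the sequential finite pigeonhole principles arise in this
way.

We use three reducibilities, each relative to an oracle: Weihrauch reducibility
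$\leW$, its non-uniform version $\lec$, and implication over Turing ideals
$\leo$. For $1\le\xi<\omega_1$ let $\LLPO_\xi$ be the version of $\LLPO$ for
$\SO\xi$ statements. Let $\D_\xi$ be its restriction to instances with a unique
answer. The parallelizations of these problems form a chain
\begin{equation}\label{eq:chain}
\widehat{\D_1}<\widehat{\LLPO_1}<\widehat{\D_2}<\widehat{\LLPO_2}<\dots
<\widehat{\D_\omega}<\widehat{\LLPO_\omega}<\dots
\end{equation}
that starts with $\id$, $\WKL$, $\lim$ and $\WKL'$. Our main results are as
follows.

\begin{itemize}
\item For every Borel finite problem $f$ there is exactly one member
$\widehat g$ of \eqref{eq:chain} with $\widehat f\leW\widehat g$ and
$\widehat g\lec\widehat f$ (Theorem~\ref{thm:Borel}). This is a theorem of ZFC.
\item Under the Axiom of Determinacy, every finite problem $f$ satisfies
$\widehat f\eqo\widehat s$ for a problem $s$ with two answers. The
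parallelizations of all finite problems are well-ordered by $\leo$, up to
equivalence (Theorem~\ref{thm:main}).
\item The first three members of this well-ordering beyond the Borel problems
are $\Delta^1_1$-comprehension, $\Pi^1_1$-separation and
$\Pi^1_1$-comprehension (Theorem~\ref{thm:next}).
\end{itemize}

The closest earlier work concerns single-valued functions. Day, Downey and
Westrick \cite{DDW22} studied their parallelized continuous Weihrauch degrees.
Kihara \cite{Kih22} proved that these degrees are well-ordered under
determinacy, by relating them to Steel's classification of jump operators
\cite{Ste82}. These results do not reach $\WKL$, whose degree contains no
single-valued function \cite{BG11}. For problems with two answers, the methods
of Wadge, Martin and Monk still apply; see \cite{Wad83,Kec95} and the analysis
of $\{0,1,\bot\}$-valued functions in \cite{Kih22}. With more answers the
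picture changes. Already Jockusch \cite{Joc89} found an infinite descending
chain of uniform degrees below $\WKL$, and he showed that this chain collapses
non-uniformly. Our results say that such a collapse takes place for every finite
problem. Sufficient conditions for a sequential form to imply $\mathsf{WKL}_0$
or $\mathsf{ACA}_0$ were given by Fujiwara and Yokoyama \cite{FY13}. Lutz
\cite{Lut23} has used games to prove dichotomies for Weihrauch reducibility of
functions.

Section~\ref{sec:def} fixes the definitions, and Section~\ref{sec:games} treats
problems with two answers. Section~\ref{sec:comb} contains two combinatorial
lemmas. The first adapts Jockusch's argument and is related to the nonspeedup
and cardinality theorems \cite{BGGO93,Kum92}. The second, on tournaments, is the
main new step. In Section~\ref{sec:avoid} we combine them into a dichotomy that
compares an arbitrary finite problem with an arbitrary binary one. We apply it
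to Borel problems in Section~\ref{sec:Borel} and to all finite problems in
Section~\ref{sec:wo}. Section~\ref{sec:limits} shows that the hypotheses are
needed.

\section{Finite problems and three reducibilities}
\label{sec:def}

We work in $\mathsf{ZF}+\mathsf{DC}$ and identify $k$ with $\{0,\dots,k-1\}$.
A \emph{problem} is a map $f:\In\Baire\mto\Baire$ with non-empty domain and
non-empty values on this domain. Numbers are identified with constant sequences.
A problem is \emph{finite}, with $k\geq2$ answers, if it is of type
$f:\In\Baire\mto k$. It is \emph{binary} if $k=2$. Problems whose instances come
from a represented space are covered by composing with the representation. The
\emph{parallelization} of $f$ is
\[\widehat f\langle p_0,p_1,\dots\rangle:=f(p_0)\times f(p_1)\times\cdots.\]

A \emph{Turing ideal} is a non-empty subset of $\Baire$ that is closed under
joins and downwards under $\leq_{\rm T}$. It is \emph{closed under} $f$ if it
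contains a solution to each instance of $f$ that it contains. It is a
\emph{Scott ideal} if it is closed under $\WKL$.

\begin{definition}[Reducibilities]
Let $f$ and $g$ be problems.
\begin{enumerate}
\item $f\leW g$ if there are partial continuous $H,K$ such that for all
$p\in\dom(f)$ we have $K(p)\in\dom(g)$ and $H\langle p,y\rangle\in f(p)$ for all
$y\in g(K(p))$.
\item $f\lec g$ if there is a $c\in\Baire$ such that for every $p\in\dom(f)$
there is a $q\leq_{\rm T}p\oplus c$ in $\dom(g)$ such that $p\oplus c\oplus y$
computes an element of $f(p)$ for every $y\in g(q)$.
\item $f\leo g$ if there is a $c\in\Baire$ such that every Turing ideal that
contains $c$ and is closed under $g$ is closed under $f$.
\end{enumerate}
\end{definition}

These are the oracle versions of the usual reducibilities $\leq_{\rm W}$,
$\leq_{\rm c}$ and $\leq_\omega$; see \cite{HJ16}. All three are preorders, and
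each implies the next. In (2) the index of the final computation is the finite
advice. We use from \cite{BG11} that parallelization is a closure operator for
$\leW$, that $\widehat f\times\widehat f\eqW\widehat f$, and that
$\widehat\LLPO\eqW\WKL$.

In order to treat several settings at once, we isolate the determinacy that is
needed.

\begin{definition}[Determined class]
A class $\cA$ of subsets of $\Baire$ is \emph{determined} if it contains the
Borel sets, is closed under finite Boolean operations and continuous preimages,
and every game on $\IN$ with payoff set in $\cA$ is determined. A finite problem
$f$ is \emph{in} $\cA$ if $\dom(f)$ and all sets $\{p\in\dom(f):i\in f(p)\}$
belong to $\cA$.
\end{definition}

The Borel sets form a determined class \cite{Mar75}. So do the projective sets
under Projective Determinacy, and all sets under the Axiom of Determinacy. From
now on we fix a determined class $\cA$, and \emph{all finite problems are
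assumed to be in} $\cA$. Every construction below stays within $\cA$.

\section{Games and binary problems}
\label{sec:games}

A map $K:\Baire\to\Baire$ is \emph{non-expanding} if $K(p)(n)$ depends only on
$p(0),\dots,p(n)$. It is a \emph{contraction} if $K(p)(n)$ depends only on
$p(0),\dots,p(n-1)$. A contraction composed with a non-expanding map is a
contraction, and every contraction has a fixed point. We code finite tuples of
sequences digit by digit, so that the components of a contraction are
contractions.

Let $u$ and $f$ be finite problems with the same set of answers. We write
$u\leL f$ if there is a non-expanding $K$ such that $K(p)\in\dom(f)$ and
$f(K(p))\In u(p)$ for all $p\in\dom(u)$. This is a preorder, and it implies
$u\leW f$.

\begin{lemma}[Lipschitz game]
\label{lem:game}
If $u\not\leL f$, then there is a contraction $\theta:\Baire\to\dom(u)$ such
that $f(q)\not\In u(\theta(q))$ for all $q\in\dom(f)$.
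\end{lemma}
\begin{proof}
Players I and II alternately choose the digits $p(0),q(0),p(1),q(1),\dots$.
Player II wins if $p\notin\dom(u)$, or if $q\in\dom(f)$ and $f(q)\In u(p)$. The
payoff set is in $\cA$. A winning strategy for II witnesses $u\leL f$, and a
winning strategy for I yields $\theta$.
\end{proof}

It will be important that $\theta$ maps \emph{all} of $\Baire$ into $\dom(u)$.

For a binary problem $g$ let $\neg g(p):=\{1-i:i\in g(p)\}$. For binary $s$ and
$g$ we write
\[s\prec g:\iff g\not\leL s\ \text{ and }\ \neg g\not\leL s.\]
The next result is the theorem of Wadge, Martin and Monk, with its usual proof
\cite[Section 21.E]{Kec95}. We include the proof since our problems are partial
and multi-valued.

\begin{proposition}[Binary problems]
\label{prop:binary}
Any two binary problems are comparable under $\leW$, and $\prec$ is
well-founded.
\end{proposition}
\begin{proof}
Suppose that $g\not\leL s$ and let $\theta$ be given by Lemma~\ref{lem:game}.
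For $q\in\dom(s)$ we have $s(q)\not\In g(\theta(q))$. Hence $g(\theta(q))$ is a
singleton $\{v\}$ and $1-v\in s(q)$. Thus $\neg s\leL g$, and so $s\leW g$.

Now suppose that $g_{n+1}\prec g_n$ for all $n$. Let $\theta_n^0$ and
$\theta_n^1$ be contractions into $\dom(g_n)$ that witness
$g_n\not\leL g_{n+1}$ and $\neg g_n\not\leL g_{n+1}$, respectively. For
$q\in\dom(g_{n+1})$ both sets $g_n(\theta_n^i(q))$ are singletons. If
$g_{n+1}(q)=\{v\}$, then
\[g_n(\theta^0_n(q))=\{1-v\}\quad\text{and}\quad g_n(\theta^1_n(q))=\{v\}.\]
For $a\in2^\IN$ the equations $p^a_n=\theta_n^{a(n)}(p^a_{n+1})$ have a unique
solution, by recursion on the digits. The point $p_n^a$ depends continuously on
$a(n),a(n+1),\dots$ and on no other digit of $a$. All $p_n^a$ lie in
$\dom(g_n)$, and therefore all $g_n(p_n^a)$ are singletons. Changing a single
digit of $a$ changes the value of $g_0(p_0^a)$.

The Banach--Mazur game for $B:=\{a:g_0(p_0^a)=\{1\}\}$ is determined. Hence $B$
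is meager or comeager in some cylinder. Changing one digit beyond the stem of
this cylinder is a homeomorphism that exchanges $B$ with its complement. This
contradicts the Baire Category Theorem.
\end{proof}

\section{Decision lists and tournaments}
\label{sec:comb}

We read a tuple of $k-1$ bits from the left until the first zero. Later bits
need not be defined.

\begin{definition}[Position]
Let $\pi$ be a partial function with values in $2$. A tuple
$(x_0,\dots,x_{k-2})$ has \emph{position} $t<k$ with respect to $\pi$ if
$\pi(x_j)=1$ for all $j<t$, and either $t=k-1$ or $\pi(x_t)=0$.

Let $\pi:\In\IN\to2$. A function $h:\IN^{k-1}\to k$ \emph{avoids} $\pi$ if
$h(\bar n)\neq t$ whenever $\bar n$ has position $t$. A set $E\In\IN$
\emph{separates} $\pi$ if $\pi^{-1}(1)\In E$ and $\pi^{-1}(0)\cap E=\emptyset$.
\end{definition}

A tuple has at most one position. The case distinction in the next proof is the
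one used by Jockusch \cite{Joc89}.

\begin{lemma}[Decoding]
\label{lem:decode}
Let $k\geq2$ and let $h:\IN^{k-1}\to k$ avoid $\pi$.
\begin{enumerate}
\item Some set that is c.e.\ in $h$ separates $\pi$.
\item If $\pi$ is partial computable in $z$, then some set that is computable in
$h\oplus z$ separates $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=2$ the set $h^{-1}(0)$ separates $\pi$. For
$k>2$ define, with $\bar m$ ranging over $\IN^{k-2}$,
\begin{align*}
E_1&:=\{n:(\exists\bar m)\;h(n,\bar m)=0\},\\
E_0&:=\{n:(\exists\bar m)(\exists t)\;(\bar m\text{ has position }t\text{ and }h(n,\bar m)=t+1)\}.
\end{align*}
If there is an $n\notin E_0\cup E_1$, then $\bar m\mapsto h(n,\bar m)-1$ avoids
$\pi$ and the induction hypothesis applies.

So let $E_0\cup E_1=\IN$. If $\pi(n)=0$, then every $(n,\bar m)$ has position
$0$, and hence $n\notin E_1$. If $\pi(n)=1$, then $(n,\bar m)$ has position
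$t+1$ whenever $\bar m$ has position $t$, and hence $n\notin E_0$. Thus $E_1$
separates $\pi$, which proves (1). Under the hypothesis of (2) both sets are
c.e.\ in $h\oplus z$. The numbers that appear in $E_1$ before they appear in
$E_0$ then form an $h\oplus z$-computable set that separates $\pi$.
\end{proof}

For the second lemma let $S$ be the set of permutations of $k$, and let
$J:=S\times(k-1)$. We think of $J$ as a family of decision lists, one for each
$\sigma\in S$, in which position $t$ carries the label $\sigma(t)$.

A \emph{state} is a family $t=(t_\sigma)_{\sigma\in S}$ with $t_\sigma<k$. Its
\emph{ones} are the pairs $(\sigma,j)$ with $j<t_\sigma$. Its \emph{zeros} are
the pairs $(\sigma,t_\sigma)$ with $t_\sigma<k-1$. A \emph{tournament} on $J$
specifies, for any two distinct elements, which of them beats the other. A state
is \emph{consistent} with the tournament if each of its ones beats each of its
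zeros.

\begin{lemma}[Tournaments]
\label{lem:tournament}
For every tournament on $J$ there is an $i<k$ such that every consistent state
$t$ satisfies $\sigma(t_\sigma)=i$ for some $\sigma\in S$.
\end{lemma}
\begin{proof}
We first show that the consistent states form a chain in the coordinatewise
order. Otherwise there are consistent $t,t'$ and $\sigma,\tau\in S$ with
$t_\sigma<t'_\sigma$ and $t'_\tau<t_\tau$. Then $a:=(\sigma,t_\sigma)$ is a zero
of $t$ and a one of $t'$, while $b:=(\tau,t'_\tau)$ is a one of $t$ and a zero
of $t'$. So $a$ and $b$ beat each other, which is impossible.

Suppose that the lemma fails. For each $i<k$ choose a consistent state $t^i$
with $\sigma(t^i_\sigma)\neq i$ for all $\sigma$. Since these states form a
chain, there is a permutation $\sigma$ with
\[t^{\sigma(0)}\leq t^{\sigma(1)}\leq\dots\leq t^{\sigma(k-1)}.\]
The map $j\mapsto t^{\sigma(j)}_\sigma$ is a monotone map of the finite chain
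$k$ into itself, so it has a fixed point $j$. For $i:=\sigma(j)$ we obtain
$\sigma(t^i_\sigma)=\sigma(j)=i$, contrary to the choice of $t^i$.
\end{proof}

\section{Avoidance and list systems}
\label{sec:avoid}

Throughout this section $f$ has $k$ answers and $g$ is binary. By $g^\circ$ we
denote the restriction of $g$ to the instances with exactly one answer. We
regard $g^\circ$ as a partial function, and positions of tuples of instances are
taken with respect to it.

\begin{definition}[Avoidance]
For $\sigma\in S$ define $u_\sigma$ on $\dom(g)^{k-1}$ by
\[u_\sigma(\bar p):=\begin{cases}
k\setminus\{\sigma(t)\}&\text{if $\bar p$ has position $t$,}\\
k&\text{if $\bar p$ has no position.}\end{cases}\]
We say that $f$ \emph{avoids} $g$ if $u_\sigma\leL f$ for some $\sigma\in S$.
\end{definition}

If $k=2$, then the two problems $u_\sigma$ are $g$ and $\neg g$. So in this case
avoidance implies $g\leW f$.

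\begin{definition}[List system]
A \emph{list system} for $f$ over $g$ is a family of contractions
$\theta_a:\Baire\to\dom(g)$, $a\in J$, with the following property. For all
$q\in\dom(f)$ and $\sigma\in S$ the tuple $(\theta_{\sigma,j}(q))_{j<k-1}$ has a
position $t_\sigma(q)$, and $\sigma(t_\sigma(q))\in f(q)$.
\end{definition}

\begin{lemma}[Dichotomy]
\label{lem:dichotomy}
Either $f$ avoids $g$, or there is a list system for $f$ over $g$.
\end{lemma}
\begin{proof}
If $f$ does not avoid $g$, apply Lemma~\ref{lem:game} to each $u_\sigma$. The
condition $f(q)\not\In u_\sigma(\bar p)$ says that $\bar p$ has a position $t$
with $\sigma(t)\in f(q)$.
\end{proof}

The first alternative gives a lower bound for $\widehat f$. For an instance
$P=\langle p_0,p_1,\dots\rangle$ of $\widehat g$ put $\pi_P(n):=g^\circ(p_n)$.
The solutions of $P$ are exactly the characteristic functions of the sets that
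separate $\pi_P$.

\begin{proposition}[Lower bounds]
\label{prop:lower}
\begin{enumerate}
\item If $f$ avoids $g$, then there is a $c$ such that for each
$P\in\dom(\widehat g)$ some instance of $\widehat f$ is computable in
$P\oplus c$ and has only solutions that compute a function avoiding $\pi_P$.
\item If $f$ avoids $g$ and $\neg g$, and $g$ is single-valued, then
$\widehat g\lec\widehat f$.
\item If $f$ avoids $g$ and $\neg g$, and $\WKL\leo\widehat f$, then
$\widehat g\leo\widehat f$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $K$ witness $u_\sigma\leL f$ and let $c$ compute $K$. Use the instances
$K(p_{n_0},\dots,p_{n_{k-2}})$ for all $\bar n\in\IN^{k-1}$. If $y(\bar n)$ is
the answer for $\bar n$, then $\sigma^{-1}\circ y$ avoids $\pi_P$.

(2) and (3). Apply (1) to $g$ and to $\neg g$, and interleave the two instances
of $\widehat f$. By Lemma~\ref{lem:decode}(1), every solution $y$ enumerates a
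set $E$ that separates $\pi_P$ and a set $E'$ that separates $1-\pi_P$. If $g$
is single-valued, then $\pi_P$ is total and $E,E'$ are complementary. So $y$
computes $\pi_P$, which proves (2).

In general, assign each element of $E\cup E'$ to the set in which it appears
first. This gives disjoint $y$-c.e.\ supersets of $\pi_P^{-1}(1)$ and
$\pi_P^{-1}(0)$. Every Scott ideal that contains $y$ contains a set that
includes the first and is disjoint from the second. This proves (3).
\end{proof}

The second alternative gives upper bounds. Given a list system and distinct
$a,b\in J$, we define a total binary problem by
\[s_{ab}(q):=\begin{cases}
\{1\}&\text{if $g^\circ(\theta_a(q))=1$ and $g^\circ(\theta_b(q))=0$,}\\
\{0\}&\text{if $g^\circ(\theta_a(q))=0$ and $g^\circ(\theta_b(q))=1$,}\\
\{0,1\}&\text{otherwise.}\end{cases}\]
This is the task solved by a selector function of a semirecursive set
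\cite{Joc68}.

\begin{proposition}[Upper bounds]
\label{prop:upper}
Let $(\theta_a)_{a\in J}$ be a list system for $f$ over $g$.
\begin{enumerate}
\item $\widehat f\leo\widehat{g^\circ}$.
\item $f$ is $\leW$-reducible to the product of the finitely many problems
$s_{ab}$.
\item If $g$ is single-valued, then $s_{ab}\prec g$ for all distinct $a,b\in J$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Fix $\sigma\in S$. Let $I$ be an ideal that is closed under
$\widehat{g^\circ}$ and contains codes for the $\theta_a$. Let $(q_n)$ be a
sequence of instances of $f$ in $I$. If $g^\circ$ has value $1$ on the first $j$
entries of the list $(\theta_{\sigma,l}(q_n))_l$, then the next entry, if there
is one, lies in $\dom(g^\circ)$, because the list has a position.

We proceed in rounds $j=0,\dots,k-2$, each of which is one application of
$\widehat{g^\circ}$. In round $j$ we ask about $\theta_{\sigma,j}(q_n)$ if all
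earlier answers for $n$ were $1$. For the other $n$ we repeat the question about
$\theta_{\sigma,0}(q_n)$. Hence the sequence $(\sigma(t_\sigma(q_n)))_n$ belongs
to $I$, and it is a solution.

(2) Order $J$ linearly. Given $q\in\dom(f)$, ask for an answer to $s_{ab}(q)$
for all $a<b$. Let $a$ beat $b$ if the answer is $1$, and let $b$ beat $a$
otherwise. The state $(t_\sigma(q))_\sigma$ is consistent with this tournament,
since $g^\circ(\theta_a(q))$ equals $1$ at its ones and $0$ at its zeros. From
the tournament we compute a number $i$ as in Lemma~\ref{lem:tournament}. Then
$i=\sigma(t_\sigma(q))\in f(q)$ for some $\sigma$.

(3) Suppose that $K$ witnesses $g\leL s_{ab}$. The contraction $\theta_bK$ has a
fixed point $p$, and $p\in\dom(g)$ by the definition of a list system. Let
$v:=g(p)$. Then $s_{ab}(K(p))=\{v\}$, and hence
\[v=g(p)=g(\theta_bK(p))=1-v,\]
a contradiction. If $K$ witnesses $\neg g\leL s_{ab}$, take a fixed point $p$ of
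$\theta_aK$ and let $v:=g(p)$. Then $s_{ab}(K(p))=\{1-v\}$, and so
$v=g(\theta_aK(p))=1-v$, again a contradiction.
\end{proof}

\section{Omniscience principles and Borel problems}
\label{sec:Borel}

Let $\Gamma$ be $\PI$ or one of the classes $\SO\xi$. Then $\Gamma$ is closed
under finite unions, finite intersections and continuous preimages, and it has
the reduction property. There is a set $U_\Gamma\in\Gamma$ of which every set in
$\Gamma$ is a continuous preimage \cite{Kec95}.

\begin{definition}[Omniscience principles]
Let $\LPO_\Gamma$ be the characteristic function of $U_\Gamma$. On the pairs
whose components are not both in $U_\Gamma$ define
\[\LLPO_\Gamma(p_0,p_1):=\{i<2:p_i\notin U_\Gamma\}.\]
Let $\D_\Gamma:=\LLPO_\Gamma^\circ$. For $\Gamma=\SO\xi$ we use the subscript
$\xi$.

A \emph{$\Gamma$-selector} of a finite problem $f$ is a function $\iota$ on
$\dom(f)$ such that $\iota(q)\in f(q)$ for all $q$, and such that each
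$\iota^{-1}(i)$ is the intersection of $\dom(f)$ with a set in $\Gamma$. A
\emph{Borel selector} is a $\SO\xi$-selector for some $\xi$.
\end{definition}

We have $\LPO_1\eqW\LPO$ and $\LLPO_1\eqW\LLPO$, and $\D_1$ is continuous. A
Borel finite problem has the Borel selector $q\mapsto\min f(q)$.

\begin{lemma}[Pointclass bounds]
\label{lem:bounds}
Let $\Gamma\In\cA$ and let $f$ be finite.
\begin{enumerate}
\item If $f$ has a $\Gamma$-selector, then $f\leW\widehat{\D_\Gamma}$.
\item If $f$ does not avoid both $\LLPO_\Gamma$ and $\neg\LLPO_\Gamma$, then $f$
has a $\Gamma$-selector.
\item Let $g$ be single-valued, and let $(\theta_a)$ be a list system for $f$
over $g$ or over $\neg g$. If all sets $A_a:=\{q:g(\theta_a(q))=1\}$ are in
$\Gamma$, then $s_{ab}\leW\LLPO_\Gamma$ for all $a\neq b$, and
$f\leW\widehat{\LLPO_\Gamma}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both $\iota^{-1}(i)$ and its complement in $\dom(f)$ are traces of sets in
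$\Gamma$. So one question to $\D_\Gamma$ decides whether $\iota(q)=i$.

(2) Take a list system by Lemma~\ref{lem:dichotomy}. An instance $(p_0,p_1)$ of
$\LLPO_\Gamma$ has the unique answer $i$ if and only if $p_{1-i}\in U_\Gamma$.
Hence having position $t$ is a finite conjunction of $\Gamma$ conditions.
Therefore $q\mapsto t_{\id}(q)$ is a $\Gamma$-selector.

(3) By the reduction property there are disjoint sets $B_a\In A_a$ and
$B_b\In A_b$ in $\Gamma$ whose union is $A_a\cup A_b$. One question to
$\LLPO_\Gamma$ yields one of the true statements $q\notin B_a$ or $q\notin B_b$.
The first excludes $q\in A_a\setminus A_b$, and the second excludes
$q\in A_b\setminus A_a$. Either way we obtain an answer to $s_{ab}(q)$. The last
claim follows from Proposition~\ref{prop:upper}(2).
\end{proof}

\begin{corollary}[First gap]
\label{cor:gap}
If a finite problem $f$ has no continuous selector, then $\WKL\lec\widehat f$.
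\end{corollary}
\begin{proof}
By Lemma~\ref{lem:bounds}(2), $f$ avoids $\LLPO_1$. For an instance $P$ of
$\widehat{\LLPO_1}$ the function $\pi_P$ is partial computable in $P$ and a
fixed oracle. Apply Proposition~\ref{prop:lower}(1) and
Lemma~\ref{lem:decode}(2).
\end{proof}

We need a total replacement for $\D_\xi$. For $\xi>1$ let $(\zeta_n)$ enumerate
the ordinals $\zeta$ with $1\leq\zeta<\xi$, and put
$\G_\xi(np):=\LPO_{\zeta_n}(p)$. Put $\G_1(p):=\min\{1,p(0)\}$. The set $U_\xi$
is a countable union of continuous preimages of $\G_\xi^{-1}(0)$. Hence, up to
an oracle:
\begin{equation}\label{eq:semi}
\text{one application of $\widehat{\G_\xi}$ enumerates $\{n:p_n\in U_\xi\}$ for
a given sequence $(p_n)$.}
\end{equation}
This gives $\D_\xi\leW\widehat{\G_\xi}$. Conversely, $\G_\xi$ is its own
$\SO\xi$-selector. Thus $\widehat{\G_\xi}\eqW\widehat{\D_\xi}$, and in
particular $\widehat{\LPO_\xi}\eqW\widehat{\D_{\xi+1}}$. It follows that the
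chain \eqref{eq:chain} is increasing under $\leW$.

It is strictly increasing even under $\lec$, for the following standard reason.
Let $\xi=1+\alpha$. For $x$ in a cone, the $\Sigma^0_\xi(x)$ subsets of $\IN$
are the sets that are c.e.\ in the jump $x^{(\alpha)}$. So the hardest
$x$-computable instance of $\widehat{\D_\xi}$ asks for $x^{(\alpha)}$. The
hardest one of $\widehat{\LLPO_\xi}$ asks for a set of PA degree over
$x^{(\alpha)}$. Such a set is never computable in $x^{(\alpha)}$, and it need
not compute $x^{(\alpha+1)}$ by the Low Basis Theorem \cite{JS72}. For finite
$n$ we have $\widehat{\LLPO_{n+1}}\eqW\WKL^{(n)}$ and
$\widehat{\D_{n+2}}\eqW\lim^{(n)}$ in the notation of \cite{BGP21}.

\begin{theorem}[Borel classification]
\label{thm:Borel}
Let $f$ be a finite problem with a Borel selector, for instance a Borel finite
problem. Then there is exactly one $g$ among the problems $\D_\xi$ and
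$\LLPO_\xi$, $1\leq\xi<\omega_1$, such that
\[\widehat f\leW\widehat g\quad\text{and}\quad\widehat g\lec\widehat f.\]
If $f$ is binary, then $\widehat f\eqW\widehat g$.
\end{theorem}
\begin{proof}
Uniqueness follows from the strictness of the chain. By
Lemma~\ref{lem:bounds}(1) there is a least $\xi$ with
$f\leW\widehat{\LLPO_\xi}$. We first prove
\begin{equation}\label{eq:lower}
\widehat{\G_\xi}\lec\widehat f.
\end{equation}
This is trivial for $\xi=1$. Let $\xi>1$, and suppose that there is a list
system for $f$ over $\G_\xi$ or over $\neg\G_\xi$. Since $\theta_a$ is a
contraction, the first digit of $\theta_a(q)$ does not depend on $q$. As $J$ is
finite, there is a $\zeta<\xi$ such that all sets
$\{q:\G_\xi(\theta_a(q))=1\}$ are in $\SO\zeta$. By Lemma~\ref{lem:bounds}(3) we
get $f\leW\widehat{\LLPO_\zeta}$, contrary to the choice of $\xi$. So $f$ avoids
$\G_\xi$ and $\neg\G_\xi$, and Proposition~\ref{prop:lower}(2) gives
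\eqref{eq:lower}.

If $f\leW\widehat{\D_\xi}$, then $g:=\D_\xi$ is as required. Otherwise $f$
avoids $g:=\LLPO_\xi$ by Lemma~\ref{lem:bounds}(1) and (2). Let $c$ be a
sufficiently strong oracle and let $P$ be an instance of $\widehat g$. From
$P\oplus c$ we compute two instances of $\widehat f$. The first is given by
Proposition~\ref{prop:lower}(1), and each of its solutions computes a function
that avoids $\pi_P$. The second is given by \eqref{eq:semi} and
\eqref{eq:lower}, and $\pi_P$ is partial computable in each of its solutions
joined with $P\oplus c$. We interleave the two instances. By
Lemma~\ref{lem:decode}(2), every solution of the combined instance, joined with
$P\oplus c$, computes a set that separates $\pi_P$. Hence
$\widehat g\lec\widehat f$.

If $f$ is binary, then the avoidance statements above directly give
$\G_\xi\leW f$ and, in the second case, $\LLPO_\xi\leW f$.
\end{proof}

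At the finite levels we can dispense with a common bound on the answers.

\begin{corollary}[Trichotomy]
\label{cor:tri}
Let $\psi$ and $\varphi$ be arithmetical formulas, possibly with parameters.
Suppose that for every $X$ with $\psi(X)$ the set $\{i:\varphi(X,i)\}$ is finite
and non-empty. Then there is a $c$ such that, among the $\omega$-models of
$\mathsf{RCA}_0$ that contain $c$, the statement
\[(\forall(X_n)_n)\;\big((\forall n)\,\psi(X_n)\to(\exists y)(\forall n)\,\varphi(X_n,y(n))\big)\]
holds in all models, or exactly in the models of $\mathsf{WKL}_0$, or exactly in
the models of $\mathsf{ACA}_0$.
\end{corollary}
\begin{proof}
We may assume that $\psi$ has an instance. Let $f$ be the associated problem. By
absoluteness, the statement holds in an $\omega$-model with the parameters if
and only if the model is closed under $\widehat f$.

For $n\geq1$ put $f_n(X):=\{\min(i,n):i\in f(X)\}$. These are Borel finite
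problems with $f_n\leW f$. Conversely, given answers to all $f_n(X)$, search for
an $n$ whose answer is smaller than $n$. The search terminates because $f(X)$ is
finite, and the answer found lies in $f(X)$.

All $f_n$ have $\SO m$-selectors for one finite $m$. So
Theorem~\ref{thm:Borel} assigns only finitely many problems to them. Let $g$ be
the strongest. Then $\widehat f\leW\widehat g\lec\widehat f$. The cases $g=\D_1$
and $g=\LLPO_1$ give the first two alternatives. In every other case
$\widehat g$ lies between $\widehat\LPO$ and a finite iteration of it. The
ideals closed under it are then, on a cone, those closed under the Turing jump.
\end{proof}

Compactness principles are covered as well, provided that partial solutions can
be extended. For $F:\In\Baire\mto2^\IN$ define the \emph{extension form}
$F^+(p,w):=F(p)\cap w2^\IN$, for those $p$ and binary words $w$ for which this
set is non-empty. Weak K\H{o}nig's Lemma and the Bolzano--Weierstrass Theorem
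for $2^\IN$ are equivalent to their extension forms.

\begin{corollary}[Compactness principles]
If $F$ has closed values and $\dom(F^+)$ is Borel, then $\widehat{F^+}$ is
$\eqW$-equivalent to a member of the chain \eqref{eq:chain}.
\end{corollary}
\begin{proof}
Define a Borel binary problem on $\dom(F^+)$ by
\[b(p,w):=\{i<2:(p,wi)\in\dom(F^+)\}.\]
Then $b\leW F^+$, and $\widehat b\eqW\widehat g$ for some $g$ as in
Theorem~\ref{thm:Borel}. It remains to show $F^+\leW\widehat g$. Since $F(p)$ is
closed, extending $w$ successively by answers of $b$ produces an element of
$F^+(p,w)$.

Let $g=\D_\xi$. By the strictness of the chain, $b$ does not avoid $\LLPO_\xi$.
So $b$ has a $\SO\xi$-selector. If we extend $w$ according to this selector,
then each digit of the result has relatively $\SO\xi$ fibers. Hence
$F^+\leW\widehat{\D_\xi}$ by Lemma~\ref{lem:bounds}(1).

Let $g=\LLPO_\xi$. By strictness, $b$ does not avoid $\LPO_\xi$. By
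Lemma~\ref{lem:bounds}(3) and Proposition~\ref{prop:upper}(2), $b$ is solved by
finitely many \emph{total} problems $s_{aa'}\leW\LLPO_\xi$. We apply them to
$(p,v)$ for all words $v$ in parallel. This yields a bit for every $v$, and the
bit is correct whenever $(p,v)\in\dom(b)$. Following these bits from $w$ solves
$F^+$.
\end{proof}

\section{The well-ordering theorem}
\label{sec:wo}

Beyond the Borel sets we have no list of principles to compare with. We replace
the least ordinal in the proof of Theorem~\ref{thm:Borel} by a $\prec$-minimal
binary problem.

\begin{theorem}[Well-ordering]
\label{thm:main}
For every finite problem $f$ in the determined class $\cA$ there is a binary
problem $s$ in $\cA$ with $\widehat f\eqo\widehat s$. The parallelizations of
the finite problems in $\cA$ are well-ordered by $\leo$, up to equivalence.
\end{theorem}
\begin{proof}
If $f$ has a continuous selector, take a constant $s$. Otherwise
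$\WKL\leo\widehat f$ by Corollary~\ref{cor:gap}. Let
\[\mathcal B:=\{g:g\text{ is binary and }\widehat f\leo\widehat g\}.\]
If $f$ is $\leW$-reducible to a finite product of binary problems, then one of
the factors is in $\mathcal B$, namely a $\leW$-greatest one, which exists by
Proposition~\ref{prop:binary}. In particular $\mathcal B$ is non-empty, since
$f$ is reducible to the product of the $k$ problems that decide on $\dom(f)$
whether $i\in f(q)$.

Call $g\in\mathcal B$ \emph{minimal} if no $s\in\mathcal B$ satisfies
$s\prec g$. Minimal elements exist by Proposition~\ref{prop:binary}, and $g$ is
minimal if and only if $\neg g$ is. We claim that there is an $s\in\mathcal B$
such that $f$ avoids both $s$ and $\neg s$. Proposition~\ref{prop:lower}(3) then
gives $\widehat s\leo\widehat f$, and hence $\widehat f\eqo\widehat s$.

Let $g$ be minimal. If $f$ avoids $g$ and $\neg g$, the claim holds with $s:=g$.
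Otherwise, after exchanging $g$ and $\neg g$ if necessary,
Lemma~\ref{lem:dichotomy} provides a list system over $g$. By
Proposition~\ref{prop:upper}(1) we have $s:=g^\circ\in\mathcal B$. The identity
witnesses $s\leL g$ and $\neg s\leL\neg g$. Hence $r\prec s$ implies $r\prec g$,
and so $s$ is minimal. Moreover, $s$ is single-valued.

Suppose that $f$ does not avoid both $s$ and $\neg s$. Then there is a list
system over one of them. By Proposition~\ref{prop:upper}(2) one of the
associated problems $s_{ab}$ belongs to $\mathcal B$. By
Proposition~\ref{prop:upper}(3) it satisfies $s_{ab}\prec s$. This contradicts
the minimality of $s$ and proves the claim.

For the second statement it now suffices to consider binary problems. They are
comparable under $\leW$, so their parallelizations are comparable under $\leo$.
If $\widehat g\not\leo\widehat s$, then $g\not\leW s$, and hence $s\prec g$.
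Thus well-foundedness follows from Proposition~\ref{prop:binary}.
\end{proof}

The dichotomy also identifies the first members of the well-ordering beyond the
Borel problems.

\begin{theorem}[Coanalytic levels]
\label{thm:next}
Let $\Gamma=\PI\In\cA$, and let $f$ be a finite problem without a Borel
selector. Then
\[\widehat f\eqo\widehat{\D_\Gamma}\quad\text{or}\quad
\widehat f\eqo\widehat{\LLPO_\Gamma}\quad\text{or}\quad
\widehat{\LPO_\Gamma}\leo\widehat f.\]
\end{theorem}
\begin{proof}
Suppose that there is a list system over $\D_\Gamma$ or $\neg\D_\Gamma$. Each
$\theta_a$ maps all of $\Baire$ into $\dom(\D_\Gamma)$. So the set
$\{q:\D_\Gamma(\theta_a(q))=1\}$ and its complement are both $\PI$, and it is
Borel by Suslin's Theorem. Then $q\mapsto t_{\id}(q)$ is a Borel selector of
$f$, which is excluded. Hence $\widehat{\D_\Gamma}\lec\widehat f$ by
Proposition~\ref{prop:lower}(2).

If $f\leW\widehat{\D_\Gamma}$, the first alternative holds. Otherwise $f$ avoids
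$\LLPO_\Gamma$ and its negation by Lemma~\ref{lem:bounds}(1) and (2). Then
$\widehat{\LLPO_\Gamma}\leo\widehat f$ by Corollary~\ref{cor:gap} and
Proposition~\ref{prop:lower}(3).

If $f\leW\widehat{\LLPO_\Gamma}$, the second alternative holds. Otherwise $f$
avoids $\LPO_\Gamma$ and its negation by Lemma~\ref{lem:bounds}(3), and
Proposition~\ref{prop:lower}(2) gives the third alternative.
\end{proof}

The three benchmarks in this theorem are $\Delta^1_1$-comprehension,
$\Pi^1_1$-separation and $\Pi^1_1$-comprehension. Kihara, Marcone and Pauly
\cite{KMP20} showed that the first is Weihrauch equivalent to arithmetical
transfinite recursion, and the second to $\Sigma^1_1$-$\WKL$. So the Weihrauch
counterparts of $\mathsf{RCA}_0$, $\mathsf{WKL}_0$, $\mathsf{ACA}_0$,
$\mathsf{ATR}_0$ and $\Pi^1_1\text{-}\mathsf{CA}_0$ all belong to the
well-ordering. Theorems~\ref{thm:Borel} and~\ref{thm:next} list everything that
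lies between them. For non-arithmetical principles, closure of an ideal refers
to true instances and true solutions. It is not the same as satisfaction of the
corresponding axiom in the $\omega$-model.

\section{Limits of the classification}
\label{sec:limits}

The oracle cannot be omitted. For $A\In\IN$ let $f_A(p):=\chi_A(p(0))$, a total
continuous binary problem. Every ideal closed under $\widehat{f_B}$ is closed
under $\widehat{f_A}$ if and only if $A\leq_{\rm T}B$. So without an oracle one
obtains a copy of the Turing degrees, as in \cite{BG11}.

The advice cannot be omitted either. For $k\geq2$ consider the problem of
finding an element of $k$ when at most one element is eventually forbidden. Its
parallelization $\mathsf{DNC}_k$ is the problem of finding a $k$-valued
diagonally non-computable function relative to the input. Jockusch's theorem
\cite{Joc89}, which relativizes, gives $\mathsf{DNC}_k\not\leW\mathsf{DNC}_{k+1}$.
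Since $\mathsf{DNC}_{k+1}\leW\mathsf{DNC}_k$, the parallelized Borel finite
problems are not well-founded under $\leW$.

Finally, linearity fails as soon as an instance may have infinitely many
answers.

\begin{proposition}[Infinitely many answers]
Let $f(p):=\IN\setminus\{\lim p\}$ if $p$ converges, and $f(p):=\IN$ otherwise.
Then $\widehat f$ and $\WKL$ are incomparable under $\leo$.
\end{proposition}
\begin{proof}
By the Limit Lemma, an ideal is closed under $\widehat f$ if and only if for
each of its members $x$ it contains a function that is diagonally
non-computable relative to $x'$. Fix $c$. Iterating the Low Basis Theorem
\cite{JS72} gives a Scott ideal that contains $c$ and whose members are all
computable in $c'$. This ideal is not closed under $\widehat f$.

Conversely, let $I$ be the ideal generated by $c$ and independently chosen
random $r_0,r_1,\ldots\in2^\IN$. For every $x$, almost every $r$ computes a
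function that is diagonally non-computable relative to $x'$ \cite{Kuc85}. By
Fubini's Theorem, $I$ is almost surely closed under $\widehat f$. On the other
hand, for almost every $r$ the join $c\oplus r$ is not of PA degree over $c$
\cite{JS72}. So $I$ is almost surely not a Scott ideal.
\end{proof}

\section{Conclusions}

The parallelized omniscience principles of \cite{BG11} and their higher
analogues exhaust the Borel finite problems, up to an oracle and finite advice.
Under determinacy, sequential finite disjunctions of any complexity are
well-ordered over Turing ideals on a cone. For this class of theorems, the
recurrence of the standard benchmarks and their linear order are therefore
consequences of logical form.

This explanation is partial. It concerns strength on a cone rather than
provability, and it does not cover principles such as Ramsey's Theorem for pairs
or Weak Weak K\H{o}nig's Lemma. Section~\ref{sec:limits} shows that no linearity
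theorem holds for all Borel problems.

We leave two questions open. Does Theorem~\ref{thm:main} hold with $\lec$ in
place of $\leo$? A first test is whether the three-valued and two-valued
diagonalization problems for partial $\Pi^1_1$ functions are $\lec$-equivalent.
And does Theorem~\ref{thm:main} extend to problems whose sets of answers are
finite but of unbounded size, as Corollary~\ref{cor:tri} does at the
arithmetical levels?

\end{document}
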